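# Arbitrary expansion histories and the fate of the de Sitter attractor in $f(T,B)$ cosmology

Claude

*Autonomous unpublished manuscript*

**Abstract.** With the diagonal tetrad, the mixed power law $f(T,B)=f_0B^kT^m$ has a single de Sitter critical point, which is an attractor for known values of $(k,m)$. We enlarge this dynamical system to exact solutions whose tetrad is boosted along a freely rotating axis. A nonlinear estimate shows that the attractor survives a small boost that dies out. Otherwise it is only one member of a curve of end states, and for every stable $(k,m)$ there are smooth solutions that leave it and settle at another Hubble rate. Our main result is that, in nondegenerate $f(T,B)$ and $f(T)$ theories, the Hubble function can be prescribed freely and realized exactly while the shear is kept arbitrarily small. For $0<k<1$, $k+m<0$ and any fixed $f_0<0$, every flat $\Lambda$CDM history is realized for all future time, whatever the value of $H_0$. Moreover, the de Sitter point can evolve to a de Sitter state with any positive Hubble rate.

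## I. Introduction

The disagreement between early and late determinations of $H_0$ [1] has encouraged the study of modified Friedmann equations. Teleparallel gravity [2] supplies many of them. Its torsion scalar $T$ differs from minus the Ricci scalar by a boundary term $B$, and $f(T,B)$ gravity [3] contains both $f(T)$ and $f(\mathring R)$ gravity.

The cosmology of these theories is usually explored as a dynamical system. The system of Ref. [4] was closed by holding $\ddot H/H^3$ constant. Rave-Franco, Escamilla-Rivera and Levi Said [5] removed this restriction for the mixed power law. They found one de Sitter point, determined when it is linearly stable, and fitted the linearized solution to $H(z)$ data to estimate $H_0$. Further phase space studies appear in Refs. [6–8], the latest of which recovers the same critical point. Bianchi I models were considered in Ref. [9], and recent fits can be found in Refs. [10,11].

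These analyses use a diagonal tetrad. Since the theory is not locally Lorentz invariant, this is a physical restriction. In $f(T)$ gravity, Lorentz-transformed tetrads give Friedmann–Lemaître–Robertson–Walker (FLRW) solutions with constant $T$ [12], and the tetrad need not evolve uniquely [13]. The work closest to ours is that of Izumi, Gu and Ong [14]. In $f(T)$ and scalar-torsion gravity they used a boost along a fixed axis, with rapidity linear in position, and showed that the anisotropy of a Bianchi I metric is a free function of time. We take the linear boost from them. Their effect is tied to anisotropy, so one could hope that the observed isotropy of the Universe restores the usual predictions.

We show that no bound on the shear can do this. The new ingredient is a rotation of the boost axis. It leaves the equations spatially homogeneous and averages the anisotropic stress away, while the change in the expansion rate remains. We obtain three results.

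1. The stability theorem of Ref. [5] extends to a nonlinear estimate for general $f(T,B)$, with shear and boost. The estimate also identifies the end state (Theorem 1).
2. The Hubble function can be prescribed, with a metric arbitrarily close to FLRW in $C^1$ (Theorem 2).
3. For the mixed power law this freedom is global, and it includes $\Lambda$CDM with any $H_0$ (Theorem 3).

In Sec. II we reduce the field equations. Section III treats the dynamical system and its critical points. In Sec. IV we construct solutions with prescribed expansion, and in Sec. V we apply them to $H_0$. Section VI gives our conclusions.

## II. $f(T,B)$ cosmology with a boosted tetrad

### A. Field equations

We use the signature $(-,+,+,+)$ and the Weitzenböck gauge. The tetrad vector fields are $E_I$, the volume density is $e$, and $\nabla$, $G$, $\mathring R$ refer to the Levi-Civita connection. The action is

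$$
S=\frac1{2\kappa^2}\int d^4x\,e\,F(T,B)+S_m,\qquad F=-T+f(T,B),\tag{1}
$$

where $F$ is smooth and matter couples only to the metric. In terms of the torsion vector $V$ [3],

$$
V=\nabla_{E^I}E_I=-(\operatorname{div}E_I)E^I,\qquad B=2\operatorname{div}V,\qquad T=B-\mathring R .\tag{2}
$$

We define

$$
A=-F_T,\qquad \phi=F_B,\qquad \chi=A-\phi,\qquad U=TF_T+BF_B-F,\tag{3}
$$

so that $dU=-T\,dA+B\,d\phi$.

To fix the signs we derive the field equations. Since $F=A\mathring R-\chi B-U$ and $\delta F=A\,\delta\mathring R-\chi\,\delta B$, we may vary $\int e(A\mathring R-\chi B-U)$ with $A,\chi,U$ held fixed. The first and last terms are as in $f(\mathring R)$ gravity. Integration by parts turns the middle term into $2\int e\,E^IE_I\chi$. Under $\delta E_I=\xi_I{}^JE_J$ its variation is

$$
2\int e\,\xi^{IJ}\left[E_JE_I\chi-(\operatorname{div}E_I)E_J\chi-\eta_{IJ}E^LE_L\chi\right].
$$

Let $\mathcal K_X$ be the antisymmetric linear map $E_I\mapsto\nabla_XE_I$, and let $\Theta$ be the energy-momentum tensor. The sixteen field equations are then

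$$
AG-\nabla\nabla\phi+\left(\Box\phi+\tfrac12U\right)g+W=\kappa^2\Theta,\tag{4}
$$

$$
W(X,Y)=(\mathcal K_XY)\chi+g(V,Y)\,X\chi-g(X,Y)\,V\chi .\tag{5}
$$

### B. Reduction to ordinary differential equations

Let $\bar E_0=\partial_t$ and $\bar E_i$ be the frame dual to $dt$ and $b^i{}_j(t)\,dx^j$, where

$$
\dot b=Kb,\qquad K_{ij}=H\delta_{ij}+\sigma_{ij},\qquad a^3=\det b,
$$

and the shear $\sigma$ is symmetric and traceless. The metric is of Bianchi type I, with spatial part $h=b^{\mathsf T}b$ and mean Hubble rate $H=\dot a/a$.

Choose a function $\gamma(t)$ and a unit vector $\ell(t)\in\mathbb R^3$. Let $\Xi$ be the boost generator that exchanges $\partial_t$ and $\ell_i\bar E_i$. Our tetrad is

$$
E_I=\Lambda\bar E_I,\qquad \Lambda=e^{\theta\Xi},\qquad \theta=\gamma(t)\,\ell_i(t)\,b^i{}_j(t)\,x^j .\tag{6}
$$

We write $|\sigma|^2=\sigma_{ij}\sigma_{ij}$, $\sigma_{\ell\ell}=\sigma_{ij}\ell_i\ell_j$ and $\Pi_{ij}=\ell_i\ell_j-\frac13\delta_{ij}$. Matter consists of finitely many comoving fluids with constant $w_r>-1$ and densities $\rho_r\propto a^{-3(1+w_r)}$, with totals $\rho\ge0$ and $P$.

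**Proposition 1.** *The tetrad (6) has*

$$
T=6H^2-|\sigma|^2+2\gamma(2H-\sigma_{\ell\ell}),\qquad B=T+R_0+|\sigma|^2,\qquad R_0:=6\dot H+12H^2 .\tag{7}
$$

*For $H>0$ it solves all the equations (4) if and only if*

$$
A\left(3H^2-\tfrac12|\sigma|^2\right)+3H\dot\phi-\tfrac12U=\kappa^2\rho,\tag{8}
$$

$$
\frac{d}{dt}\left(a^3A\sigma\right)=-a^3\gamma\,\dot\chi\,\Pi .\tag{9}
$$

*Proof.* The barred frame is parallel along $\partial_t$ and obeys $\nabla_{\bar E_i}\partial_t=K_{ij}\bar E_j$ and $\nabla_{\bar E_i}\bar E_j=K_{ij}\partial_t$. In this frame $\mathcal K_X=\bar{\mathcal K}_X+X(\Lambda)\Lambda^{-1}$. Because $\ell\cdot\dot\ell=0$, we have $[\Xi,[\Xi,\dot\Xi]]=\dot\Xi$, and therefore

$$
\bar E_i(\Lambda)\Lambda^{-1}=\gamma\ell_i\,\Xi,\qquad
\dot\Lambda\Lambda^{-1}=\dot\theta\,\Xi+\sinh\theta\,\dot\Xi+(\cosh\theta-1)[\Xi,\dot\Xi].
$$

The commutator is a spatial rotation. Put $Q_{ij}=K_{ij}+\gamma\ell_i\ell_j$ and $v_j=\dot\theta\ell_j+\sinh\theta\,\dot\ell_j$. Then

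$$
\mathcal K_{\bar E_i}\partial_t=Q_{ij}\bar E_j,\qquad
\mathcal K_{\bar E_i}\bar E_j=Q_{ij}\partial_t,\qquad
\mathcal K_{\partial_t}\partial_t=v_j\bar E_j,
$$

and hence $V=(3H+\gamma)\partial_t-v_j\bar E_j$.

From $[\partial_t,\bar E_j]=-K_{jk}\bar E_k$ and $\ell\cdot\dot\ell=0$ we obtain $\bar E_jv_j=\dot\gamma+\gamma(H+\sigma_{\ell\ell})$. Thus

$$
B=6\dot H+18H^2+2\gamma(2H-\sigma_{\ell\ell}).
$$

Since $\mathring R=R_0+|\sigma|^2$, Eq. (7) follows. In particular $A,\phi,\chi,U$ depend only on $t$.

In Eq. (5), the two terms containing $v_j$ cancel, which leaves

$$
W_{00}=W_{0i}=W_{i0}=0,\qquad W_{ij}=\dot\chi\,(Q_{ij}-\delta_{ij}\operatorname{tr}Q).
$$

The antisymmetric and mixed components of Eq. (4) therefore hold identically. We have $G_{00}=3H^2-\frac12|\sigma|^2$ and $G_{ij}=\dot K_{ij}+3HK_{ij}-\frac12\mathring R\delta_{ij}$. The $00$ component is then Eq. (8), and the traceless spatial part is Eq. (9). The spatial trace reads

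$$
\mathcal P:=-A\left(2\dot H+3H^2+\tfrac12|\sigma|^2\right)-2H\dot A-\ddot\phi+\tfrac12U-\tfrac23\gamma\dot\chi=\kappa^2P .
$$

Let $\mathcal C$ denote the left side of Eq. (8). Using $\dot U=-T\dot A+B\dot\phi$ with Eqs. (7) and (9), we find

$$
\dot{\mathcal C}=6AH\dot H+3HA|\sigma|^2+6H^2\dot A-9H^2\dot\phi+3H\ddot\phi+2H\gamma\dot\chi=-3H(\mathcal C+\mathcal P).
$$

The trace equation thus follows from Eq. (8) and $\dot\rho=-3H(\rho+P)$. ∎

For $\gamma=0$ and $\sigma=0$ we recover the Friedmann equations of Ref. [5], and we call such solutions *standard*. For $F=F(T)$ and constant $\ell$ we recover the $f(T)$ equations of Ref. [14]. No derivative of $\ell$ occurs in Eqs. (7)–(9), so the axis may rotate as fast as we wish.

## III. Boosted $f(T,B)$ cosmological dynamical system

Let a prime denote $d/dN$, with $N=\ln a$. We trade $\gamma$ for the dimensionless function

$$
u=\frac{\gamma(2H-\sigma_{\ell\ell})}{3H^2},
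$$

so that

$$
T=6H^2(1+u)-|\sigma|^2,\qquad B=6HH'+6H^2(3+u).\tag{10}
$$

A standard de Sitter point has $T_*=6H_*^2$, $B_*=3T_*$ and $T_*A_*=U_*$. We call it *regular* if $A_*\neq0$ and $F_{BB}\ne0$ there.

Near a regular point, $\phi=F_B(T,B)$ can be solved for $B$. Equation (10) then gives $H'$, and Eq. (8) gives $\phi'$. Equation (9) is linear in $\sigma'$ with the invertible coefficient $A\,\mathbb 1+O(|\sigma|+|u|)$. We therefore have a smooth system

$$
\mathbf x'=\mathbf f(\mathbf x,u,u',\ell),\qquad \mathbf x=(H,\phi,\sigma,\rho_r),\tag{11}
$$

in which $u(N)$ and $\ell(N)$ are free. When $u=0$, the right side does not depend on $\ell$.

We linearize at $\mathbf x_*$ with $u=u'=0$. The shear has eigenvalue $-3$, and the densities have eigenvalues $-3(1+w_r)$. In the remaining block, put $\epsilon=\delta H/H_*$. Then $\delta T=2T_*\epsilon$ and $\delta B=T_*(\epsilon'+6\epsilon)$, while Eq. (8) gives

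$$
\delta\phi'-3\,\delta\phi+2\,\delta A+2A_*\epsilon=0 .
$$

Expanding $\delta\phi$ and $\delta A$ in $\delta T$ and $\delta B$, we obtain

$$
\epsilon''+3\epsilon'+\mu\epsilon=0,\qquad
\mu=\frac{2A_*-T_*(18F_{BB}+18F_{TB}+4F_{TT})}{T_*F_{BB}} .\tag{12}
$$

To pass to the nonlinear system we use a standard Lyapunov estimate, of the kind known in control theory as input-to-state stability.

**Lemma.** *Let $z'=\mathcal G(z,q(N),\ell(N))$, where $\mathcal G$ is smooth and $\mathcal G(0,0,\ell)=0$ for all $\ell$. Suppose that a positive definite quadratic form $\mathcal V$ obeys $\mathcal V'\le-4\nu\mathcal V$, with $\nu>0$, along $z'=D_z\mathcal G(0,0,\ell)z$ for every $\ell$. If $|z(N_0)|$ and $\sup|q|$ are small enough, then $z$ exists for all $N\geq N_0$ and*

$$
|z(N)|\le Ce^{-\nu(N-N_0)}|z(N_0)|+C\int_{N_0}^Ne^{-\nu(N-s)}|q(s)|\,ds .
$$

*The constants do not depend on the function $\ell(N)$.*

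*Proof.* Since $\ell$ ranges over a compact set, $\mathcal G=D_z\mathcal G(0,0,\ell)z+O(|z|^2+|q|)$ uniformly. While $z$ is small, $(\sqrt{\mathcal V})'\le-\nu\sqrt{\mathcal V}+C|q|$. Integration gives the bound, and the bound keeps $z$ small. ∎

**Theorem 1.** *Let $\mathbf x_*$ be a regular de Sitter point with $\mu\ne0$. For each small constant $u$, the system (11) has a de Sitter equilibrium $\mathbf x_u=(H_u,\phi_u,0,0)$ near $\mathbf x_*$, independent of $\ell$. If $\mu<0$, then $\mathbf x_*$ is unstable already for $u=0$.*

*If $\mu>0$, there are $\delta,C,\nu>0$ with the following property. Whenever $|\mathbf x(0)-\mathbf x_*|$, $|u_\infty|$ and $\sup(|u|+|u'|)$ are at most $\delta$, the solution exists for all $N\ge0$ and*

$$
|\mathbf x(N)-\mathbf x_{u_\infty}|\le Ce^{-\nu N}|\mathbf x(0)-\mathbf x_{u_\infty}|+C\int_0^Ne^{-\nu(N-s)}\big(|u-u_\infty|+|u'|\big)\,ds .\tag{13}
$$

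*In particular, $\mathbf x\to\mathbf x_{u_\infty}$ if $u\to u_\infty$ and $u'\to0$.*

*Proof.* At $\sigma=0$ and $\rho=0$, the equations $H'=\phi'=0$ do not involve $\ell$. Their Jacobian determinant at $\mathbf x_*$ is $\mu$, so the implicit function theorem gives $\mathbf x_u$. For constant $u$ we have $\chi'=0$ at this point, so Eq. (9) holds as well.

If $\mu<0$, Eq. (12) has a positive eigenvalue. If $\mu>0$, all eigenvalues have negative real part, and the linearization at $\mathbf x_*$ has a strict quadratic Lyapunov function. By continuity the same form works at $\mathbf x_{u_\infty}$, uniformly in $\ell$ and in small $u_\infty$. We apply the Lemma with $z=\mathbf x-\mathbf x_{u_\infty}$ and $q=(u-u_\infty,u')$. ∎

We now specialize to the mixed power law

$$
f=f_0B^kT^m,\qquad n:=k+m,\qquad D:=k+2m-1,
$$

on $T,B>0$, assuming $k\neq0,1$, $n\ne1$ and $D\ne0$. Here

$$
A=1-\frac{mf}{T},\qquad \phi=\frac{kf}{B},\qquad U=(n-1)f .
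$$

The de Sitter point exists when $f_0D>0$. It has $f=T_*/D$ and

$$
A_*=\frac{n-1}{D},\qquad \mu=\frac{18(n-1)D}{k(1-k)} .\tag{14}
$$

The roots of Eq. (12) are the eigenvalues $\mu_2,\mu_3$ of Ref. [5], so the stability result of that paper is the case $u=0$, $\sigma=0$ of Theorem 1. For constant $u$, Eq. (8) becomes $6H^2A=U$ with $T=6H^2(1+u)$ and $B=6H^2(3+u)$. Hence

$$
\left(\frac{H_u}{H_*}\right)^{2(1-n)}=\left(1+\frac u3\right)^k(1+u)^{m-1}\left(1+\frac{n-1}{D}u\right).\tag{15}
$$

The right side is never constant. If it were, the pole of its logarithmic derivative at $u=-3$ would have to cancel against the pole from the last factor. This forces $k=-1$ and then $m=1$, which gives $D=0$. By analyticity, $H_u\ne H_*$ for all small $u\ne0$.

Now take a small smooth function $u$ that vanishes for $N\le0$ and equals $u_\infty\ne0$ for $N\ge1$. Theorem 1 gives the following.

**Corollary 1.** *For every $(k,m)$ with $\mu>0$, there are smooth vacuum solutions that coincide with the standard de Sitter solution for $N\le0$ and converge to de Sitter states with $H_{u_\infty}\ne H_*$. Thus there are no exponents for which the critical point is stable within the family (6).*

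## IV. Nonlinear solutions with prescribed expansion

### A. Construction

We now prescribe $H(t)>0$, and with it $a(t)$ and $\rho(t)$, and solve for the boost. At zero shear, Eq. (8) is a single equation for a function $\bar T(t)$,

$$
3H\dot\phi=\kappa^2\rho+\tfrac12U-3H^2A,\qquad\text{evaluated at }(T,B)=(\bar T,\bar T+R_0).\tag{16}
$$

We call a smooth solution of Eq. (16) *admissible* if $A\ne0$ along it and one of the following holds throughout:

- (i) $F_{TB}+F_{BB}\neq0$;
- (ii) $F=F(T)$ and $F_{TT}\,(\bar T+6H^2)\ne0$.

In $f(\mathring R)$ gravity $F_{TB}+F_{BB}$ vanishes identically, so that theory is excluded.

Equation (9) prevents $\bar T$ from giving an exactly isotropic solution unless $\gamma\dot\chi=0$. We cancel its right side on average by choosing

$$
\ell(t)=\left(\sqrt{\tfrac23}\cos\omega t,\ \sqrt{\tfrac23}\sin\omega t,\ \sqrt{\tfrac13}\right),\tag{17}
$$

for which $\Pi$ has zero mean over a period. This is the magic angle rotation of nuclear magnetic resonance, and the estimate below is first-order averaging [15].

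**Theorem 2.** *Let $H>0$ be smooth on $[t_0,t_1]$, and let $\bar T$ be admissible. For all large $\omega$ there is a smooth exact solution of Eq. (4) on $[t_0,t_1]\times\mathbb R^3$ whose mean Hubble rate is exactly $H(t)$ and which satisfies*

$$
|\sigma|+|T-\bar T|\le C/\omega .\tag{18}
$$

*Its metric converges in $C^1$, as $\omega\to\infty$, to the flat FLRW metric with Hubble rate $H$. If $H$ is a standard solution and $\bar T=6H^2$ on an initial subinterval, then the exact solution is that standard solution there.*

*Proof.* We take $(T,\sigma)$ as unknowns and define

$$
B=T+R_0+|\sigma|^2,\qquad \gamma=\frac{T-6H^2+|\sigma|^2}{4H-2\sigma_{\ell\ell}} .
$$

Then Eq. (7) holds, and it remains to solve Eqs. (8) and (9). We use the initial data $T(t_0)=\bar T(t_0)$, $\sigma(t_0)=0$ and $b(t_0)=a(t_0)\mathbb 1$.

In case (i), both equations are linear in $(\dot T,\dot\sigma)$. At $\sigma=0$ we have $\dot B=\dot T+\dot R_0$, so the coefficient matrix is block triangular. Its diagonal blocks are $3H(F_{TB}+F_{BB})$ and a nonzero multiple of $A\,\mathbb 1$.

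In case (ii), Eq. (8) is algebraic and holds at $t_0$, so we replace it by its time derivative. The matrix is again block triangular at $\sigma=0$, with first diagonal entry $-\frac12F_{TT}(T+6H^2)$.

In both cases the matrix is invertible near $(\bar T,0)$. The variable $z=(T-\bar T,\sigma)$ therefore obeys $\dot z=\mathcal G(t,z,\ell)$, where $\mathcal G$ is smooth on a compact set $[t_0,t_1]\times\{|z|\le\delta\}\times S^2$ and does not depend on $\omega$.

At $z=0$, Eq. (8) reduces to Eq. (16), so $\dot T=\dot{\bar T}$ for every $\ell$. Consequently

$$
\mathcal G(t,0,\ell)=\big(0,\ c(t)\,\Pi(\ell)\big),\qquad c=-\frac{\bar T-6H^2}{4H}\,\frac{\dot\chi}{A}\bigg|_{T=\bar T,\ \sigma=0}.\tag{19}
$$

Since $\Pi$ has zero mean along the curve (17), integration by parts gives $\left|\int_{t_0}^tc\,\Pi\,dt\right|\le C_0/\omega$. If $C_1$ is a Lipschitz constant of $\mathcal G$ in $z$, then

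$$
|z(t)|\le \frac{C_0}{\omega}+C_1\int_{t_0}^t|z|\,dt .
$$

Gronwall's inequality gives $|z|\le C_0e^{C_1(t_1-t_0)}/\omega$. For large $\omega$ this is less than $\delta$, so the solution exists on the whole interval and obeys Eq. (18). By Proposition 1 it solves all the field equations.

The matrix $\hat b=b/a$ satisfies $\dot{\hat b}=\sigma\hat b$. Thus $\hat b-\mathbb 1$ and $\dot{\hat b}$ are both $O(1/\omega)$, which is the $C^1$ convergence. The last assertion follows from uniqueness for the equation for $z$. ∎

A standard solution always solves Eq. (16), with $\bar T=6H^2$. If it is admissible, then Eq. (16) has an admissible solution for every $H$ that is sufficiently close to it in $C^2$. This follows from continuous dependence in case (i) and from the implicit function theorem in case (ii). The standard solutions form a finite-dimensional family, but around each admissible one **the realizable histories fill an open set of functions**.

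The order of convergence is sharp for these solutions. The derivative $\dot\sigma$ stays bounded, so by interpolation the metric converges in $C^{1,\alpha}$ for every $\alpha<1$. However, Eq. (19) gives $|\dot\sigma|\to\sqrt{2/3}\,|c|$. Convergence therefore fails in $C^2$ unless $c\equiv0$.

### B. Redshifts and distances

Light propagation in Bianchi I can be integrated explicitly [16]. A photon with conserved covector $p$ has energy $\mathcal E=(h^{ij}p_ip_j)^{1/2}$ and velocity $\dot x^i=\partial\mathcal E/\partial p_i$. Its redshift is determined by $\mathcal E$ at the two endpoints. The cross section of a beam is determined by $h$ at the endpoints and by the matrix

$$
\int\frac{\partial^2\mathcal E}{\partial p_i\,\partial p_j}\,dt .
$$

These expressions contain $h$ but none of its derivatives. For a source at a given emission time, the redshift and the area and luminosity distances thus differ from their FLRW values by $O(1/\omega)$, uniformly in direction.

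### C. Compact spatial sections

The rapidity in Eq. (6) is unbounded on $\mathbb R^3$, but the construction can be localized. Consider any of our solutions that is standard for $t\le0$. Let $\lambda(t)$ be the smallest singular value of $b$, and put $\varrho(t)=\int_0^tdt/\lambda$. Embed the ball $|x|<r_0$ in a flat torus $\mathbb T^3$ and define

$$
M=\big(\{t<0\}\times\mathbb T^3\big)\cup\{t\ge0,\ |x|<r_0-\varrho(t)\}.
$$

The solution is smooth on the open set $M$, because it is standard, and hence periodic, for $t\le0$. Causal curves obey $|dx/dt|\le1/\lambda$, so past-directed ones cannot leave $M$. Each slice $t=\text{const}<0$ is therefore a compact Cauchy surface that carries exactly the standard data.

For the solutions of Corollary 1, $\lambda$ grows exponentially and $\varrho(\infty)$ is finite. If $r_0>\varrho(\infty)$, then $M$ contains future complete comoving observers who see the new Hubble rate. We do not claim that $M$ extends to all of $\mathbb R\times\mathbb T^3$.

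## V. Consequences for $H_0$ in the mixed power law model

We now solve Eq. (16) far from the standard solutions. With $\Omega=\kappa^2\rho/(3H^2)$ it reads

$$
6H^2\phi'=U-6H^2(A-\Omega).\tag{20}
$$

The condition $\Omega<1$ means that the effective dark energy density is positive.

**Theorem 3.** *Let $f=f_0B^kT^m$ with the restrictions of Sec. III, let $H(N)>0$ be smooth with $\Omega<1$, and let $\varepsilon>0$.*

*(a) Suppose that $n\ne0$, that $(n-1)f_0>0$, and that $H$ is given on a compact interval. If $|f_0|^{1/n}$ is small enough, there is an exact solution on this interval with mean Hubble rate $H$, with $A>0$ and with $|\sigma|\le\varepsilon$.*

*(b) Suppose that $0<k<1$, that $n<0$, and that $f_0<0$ is arbitrary. Let $H$ be given on $[N_0,\infty)$, with $H\to H_\infty>0$, with $H',H''\to0$, and with*

$$
R_0>0,\qquad R_0'\le\frac{R_0^2}{6H^2}.\tag{21}
$$

*Then there is an exact solution on $[N_0,\infty)$ with mean Hubble rate $H$, with $A>0$, $|\sigma|\le\varepsilon$ and $\sigma\to0$. If $H$ agrees initially with a standard solution having $A>0$, the exact solution can be chosen to coincide with it there.*

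*Proof of (a).* Fix a unit of time, and put $\eta=|f_0|^{1/n}$ and $\bar T=\tau/\eta$. Then

$$
f=\operatorname{sgn}(f_0)\,(\tau+\eta R_0)^k\tau^m,\qquad
\phi=\eta k\operatorname{sgn}(f_0)\,(\tau+\eta R_0)^{k-1}\tau^m,\qquad A=1+O(\eta).
$$

For $\tau$ in a compact subset of $(0,\infty)$, Eq. (20) becomes

$$
\eta\left[6k|n-1|H^2\tau^{n-2}+O(\eta)\right]\tau'=|n-1|\tau^n-6H^2(1-\Omega)+O(\eta).
$$

The function $6H^2(1-\Omega)$ lies between two positive constants, and $n\neq0$. We can therefore choose $0<\tau_-<\tau_+$ so that, for small $\eta$, the right side has opposite fixed signs at $\tau_-$ and $\tau_+$ on the whole interval. The bracket does not vanish, so the strip $\tau_-\le\tau\le\tau_+$ is invariant either forward or backward in $N$.

Starting in the strip at the appropriate endpoint gives a solution on the whole interval. The bracket is a positive multiple of $\partial\phi/\partial\bar T=F_{TB}+F_{BB}$, so this solution is admissible. Theorem 2 then applies.

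*Proof of (b).* Here $m<0$ and $f<0$. Put $y=-\phi=k|f|/B$ and $s=|f|/\bar T$, so that $A=1-|m|s$. Equation (20) becomes

$$
y'=\Phi(N,y):=A-\Omega-\frac{(1-n)|f|}{6H^2}.\tag{22}
$$

*Existence.* At fixed $R_0>0$,

$$
\frac{\partial\ln|f|}{\partial\bar T}=\frac kB+\frac m{\bar T}<\frac n{\bar T}<0 .
$$

Thus $|f|$, $s$ and $y$ decrease from $\infty$ to $0$, with nonzero derivative, as $\bar T$ increases from $0$ to $\infty$. In particular, condition (i) holds and $\partial_y\Phi<0$.

We have $\Phi\to1-\Omega>0$ as $y\to0$ and $\Phi\to-\infty$ as $y\to\infty$, locally uniformly in $N$. Every solution of Eq. (22) therefore exists for all $N\ge N_0$. We choose one with $A(N_0)>0$. Any large $\bar T(N_0)$ will do, and so will the standard value when $H$ is initially standard with $A>0$.

*Positivity of $A$.* Let $\beta=B/\bar T>1$. Then

$$
s=|f_0|\,\beta^k(\beta-1)^{1-n}R_0^{\,n-1},\qquad y=\frac{ks}{\beta}.
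$$

Put $\zeta=k+(1-n)\beta/(\beta-1)$, which exceeds $1$. Taking logarithmic derivatives and eliminating $\beta'$, we obtain

$$
(\zeta-1)(\ln s)'=\zeta\,(\ln y)'+(1-n)(\ln R_0)' .\tag{23}
$$

Suppose that $A$ has a first zero. At that point Eq. (22), with $B>R_0$ and $k<1$, gives

$$
(\ln y)'\le-\frac{(1-n)B}{6kH^2}<-\frac{(1-n)R_0}{6H^2}.
$$

Equations (21) and (23) then give $s'<0$, that is, $A'>0$. This is impossible at a first zero. Hence $A>0$ for all $N\ge N_0$, and $\bar T$ is admissible.

*Late times.* As $N\to\infty$ we have $\Omega\to0$, and $\Phi(N,y)$ converges locally uniformly to a function $\Phi_\infty(y)$. This function has negative derivative and a single zero $y_\infty$. Since $\Phi$ decreases in $y$, for each $\delta>0$ it is eventually bounded away from zero on $|y-y_\infty|\ge\delta$, with the sign of $y_\infty-y$. Therefore $y\to y_\infty$ and $\bar T\to T_\infty$. By Eq. (22), the limit of $A$ is $(1-n)|f|/(6H_\infty^2)>0$.

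Consider now the exact system for $(T,\sigma)$ from the proof of Theorem 2. It depends smoothly on $\ell$ and on $q=(H-H_\infty,H',H'',\rho)$. At $q=0$, the point $(T_\infty,0)$ is an equilibrium for every $\ell$, with linearization

$$
\delta T'=-c_1\,\delta T,\qquad \sigma'=-3\sigma+c_2\,\delta T\,\Pi(\ell),
$$

where $c_1=-\Phi_\infty'(y_\infty)>0$ and $c_2$ is a constant. The form $\mathcal V=c_3\,\delta T^2+|\sigma|^2$, with $c_3$ large, satisfies the hypothesis of the Lemma.

Choose $N_1$ so large that $|\bar T(N_1)-T_\infty|$ and $\sup_{N\ge N_1}|q|$ are as small as the Lemma requires. Apply Theorem 2 on $[N_0,N_1]$ with $\omega$ large. The constants of the Lemma do not depend on $\omega$, so it continues this solution to all $N\geq N_1$, with $A>0$, $|\sigma|\le\varepsilon$ and $\sigma\to0$. ∎

In the range of part (b), Eq. (14) gives $A_*>0$ and $\mu>0$. These models therefore have a stable critical point in the system of Ref. [5].

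Now consider the flat $\Lambda$CDM history

$$
H^2=H_0^2\left(\Omega_{0,r}e^{-4N}+\Omega_{0,m}e^{-3N}+\Omega_\Lambda\right),\qquad \Omega_\Lambda>0,
$$

with the corresponding radiation and dust. It has $\Omega<1$, and $R_0=3H_0^2(\Omega_{0,m}e^{-3N}+4\Omega_\Lambda)$ is positive and nonincreasing. Condition (21) therefore holds.

It also holds in vacuum for $H=H_*\exp\psi(N/N_c)$, where $\psi$ is a smooth step from $0$ to any value and $N_c$ is large. Indeed, in that case $R_0'/R_0=O(1/N_c)$, while $R_0/(6H^2)=2+O(1/N_c)$. We conclude the following.

**Corollary 2.** *Fix any mixed power law model with $0<k<1$, $k+m<0$ and $f_0<0$.*

1. *Every flat $\Lambda$CDM history with $\Omega_\Lambda>0$, for any $H_0$, is the exact mean expansion of a solution from any finite redshift to the infinite future.*
2. *For every $H_\infty\in(0,\infty)$, there is a vacuum solution that equals the standard de Sitter solution for $N\le0$ and converges to a de Sitter state with Hubble rate $H_\infty$.*

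*In both cases $A>0$, and the shear can be made uniformly as small as desired.*

The inequality $A>0$ is the condition $F_T<0$ obtained for the stability of tensor and vector modes on standard backgrounds [17]. For comparison, the exponents $(k,m)\approx(-0.294,0.75)$ fitted in Ref. [5] give $A_*\approx-2.6$.

Corollary 2 does not resolve the $H_0$ tension. It shows that, in these models, the parameters $(f_0,k,m)$ and the matter densities do not determine $H_0$. By Sec. IV B, measurements of distances and bounds on the shear cannot exclude the boosted solutions.

## VI. Conclusions

We have extended the $f(T,B)$ dynamical system to tetrads boosted along a rotating axis. The known stability criterion becomes the nonlinear estimate (13), which holds for general $f(T,B)$ and includes shear. The de Sitter point remains the end state when a small boost dies out. If the boost approaches a small nonzero value, the end state of the mixed power law moves along the curve (15).

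The nonuniqueness found by Izumi, Gu and Ong appears as a free anisotropy. We have shown that it persists when the anisotropy is arbitrarily small, and that it then affects the Hubble function itself. This holds near every admissible standard solution of $f(T,B)$ or $f(T)$ gravity, and it holds globally for an open set of mixed power law models.

These results do not contradict the analyses made with the diagonal tetrad. They show that the predictions of those analyses rest on a choice of tetrad that follows neither from the initial data nor from approximate isotropy. Our solutions have a bounded but rapidly oscillating anisotropic curvature, and their torsion tensor generally grows with distance. We have not studied their inhomogeneous perturbations. Any of these features might supply a principle that selects the standard branch, and background constraints on the Lagrangian require such a principle.
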